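\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}

\title{Exact recovery in the double sparse model:\\ a short proof of sufficiency and necessity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Li, Zhang and Yin showed that two-stage double sparse iterative hard thresholding converges to the oracle least squares estimator, and recovers the support exactly, under element-wise and group-wise minimum signal conditions. This paper gives a short, self-contained proof with the same tuning parameters and signal constants, for every isometry constant $\delta\in(0,1)$. The key observation is that the error due to thresholding is at most a fixed fraction of the error of the \emph{new} iterate, and can therefore be absorbed. A single induction keeps the iterates of both stages sparse. The resulting contraction factor is smaller than the original one. Conversely, the matching lower bounds for the Hamming risk follow from one application of the Cauchy--Schwarz inequality, with better constants and fewer assumptions.
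\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we observe
\begin{equation}\label{eq:model}
Y=X\beta^*+\sigma\xi\in\mathbb R^n ,
\end{equation}
where $X\in\mathbb R^{n\times p}$ is fixed and $\xi$ is $1$-subgaussian, that is, $\E e^{\langle u,\xi\rangle}\le e^{\|u\|^2/2}$ for all $u\in\mathbb R^n$. The $p=md$ coordinates form disjoint groups $G_1,\dots,G_m$ of size $d$. For integers $1\le s\le m$ and $1\le s_0\le d$, the unknown vector $\beta^*$ lies in
\[
\Theta(s,s_0)=\{\beta\in\mathbb R^p:\ \supp(\beta)\text{ meets at most $s$ groups and has at most $ss_0$ entries}\}.
\]
The goal is to identify $\supp(\beta^*)$. Liu, Li, Zhang and Yin \cite{LLZY} determined the signal strength that this requires. With
\[
L=\frac{\log(em)}{s_0}+\log(esd),
\]
their algorithm succeeds when the nonzero entries exceed a constant times $\sigma\sqrt{L/n}$ and the nonzero groups have norm above a constant times $\sigma\sqrt{s_0L/n}$. They also proved lower bounds of the same order. Our subject is the proof of these results.

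\subsection{Related work}

\paragraph{Double sparse model}
Minimax estimation rates over $\Theta(s,s_0)$ are due to \cite{CZZ,LZY}. Iterative hard thresholding (IHT) \cite{BD} with decreasing thresholds was studied in \cite{JJL,N20}, and the double sparse version in \cite{ZLLY}. We borrow from \cite{N20,ZLLY} the argument that too many false discoveries would contain a small set with too much energy. We borrow from \cite{LLZY} the idea of expanding the iteration around the oracle estimator. The closest work is \cite{LLZY} itself, and we know of no other proof of its recovery theorem. That proof runs a separate induction for each stage, and compares thresholding at two different levels through five further lemmas.

\paragraph{Support recovery}
Under element-wise sparsity, convergence of hard thresholding pursuit to the oracle estimator is proved in \cite{HTP}. Double sparse selection by an information criterion is treated in \cite{DCIC}. The lower bounds in \cite{LLZY} follow \cite{BNST,N19}: they compute a Bayes risk under a Bernoulli prior, and then correct for the prior mass outside the parameter space. Uniform priors on supports, which need no such correction, are used in \cite{BMNT}. We also use uniform priors, together with a standard chi-square comparison of neighbouring hypotheses (see \cite[Chapter 2]{Tsy}).

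These proofs suggest the following question.
\begin{quote}
Is there one inequality that explains why thresholding contracts towards the oracle estimator, and one that explains why weaker signals cannot be recovered?
\end{quote}

\subsection{Main contribution}

We answer both parts affirmatively.
\begin{enumerate}
\item Let $e$ and $e^+$ be the differences between two successive iterates and the oracle estimator. One step has the form $e^+=h+r$, where $h$ is controlled by the restricted isometry property and $r$ comes from false and missed discoveries. A false discovery is large compared with the noise, and a missed coordinate is small compared with the signal. Both facts say that $\|r\|\le\alpha\|e^+\|$ for some $\alpha<1$. Hence $\|e^+\|\le\|h\|/(1-\alpha)$. This gives the main theorem of \cite{LLZY} (Theorem 2 there, with Proposition 2.1).

\item We compare a random support with the same support enlarged by one element. No selector can both find this element and avoid selecting it when it is absent. This gives Theorems 5 and 6 of \cite{LLZY}.
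\end{enumerate}
Table \ref{tab:compare} compares the arguments. No result of the papers cited above is used in the proofs.

\begin{table}[ht]
\centering\small
\caption{The two proofs. Numbers in the middle column refer to \cite{LLZY}.}\label{tab:compare}
\begin{tabular}{@{}lll@{}}
\toprule
Task & Liu, Li, Zhang and Yin & This paper\\
\midrule
Sparsity of the iterates & Two inductions & One induction\\
Thresholding error & Lemmas 3--7 & Inequality \eqref{eq:key}\\
Contraction factor & $\sqrt{5/6}+(1-\sqrt{5/6})\delta$ & $4/5+\delta/5$\\
Lower bounds & Theorem 4 and Lemmas 1, 8, 9 & Lemma \ref{lem:lower}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Organization}

Section \ref{sec:upper} describes the algorithm and states the recovery theorem. Section \ref{sec:lower} states the lower bounds, and Section \ref{sec:con} concludes. Appendices \ref{app:upper} and \ref{app:lower} contain the proofs. Appendix \ref{app:aux} verifies the bounds on the design and the noise.

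\subsection{Notations and preliminaries}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm. For a vector $v$ and an index set $I$, the vector $v_I$ agrees with $v$ on $I$ and is zero elsewhere. The matrix $X_I$ consists of the columns indexed by $I$, and every column has norm $\sqrt n$. Let $S^*=\supp(\beta^*)$. A group is \emph{active} if it meets $S^*$, and \emph{null} otherwise. The oracle estimator $\tilde\beta^*$ minimizes $\|Y-X\beta\|$ over vectors supported on $S^*$. Put
\[
\Delta=\frac{\log(em/s)}{s_0}+\log\frac{ed}{s_0},\qquad\text{so that}\qquad 1+\frac1{s_0}\le\Delta\le L .
\]

\begin{definition}[DSRIP condition, \cite{LZY}]
The matrix $X$ satisfies $\mathrm{DSRIP}(g,g_0,\delta)$ if $\|X_S^\top X_S/n-I\|\le\delta$ for every set $S$ that meets at most $g$ groups and has at most $gg_0$ entries.
\end{definition}

\section{The double sparse IHT algorithm and oracle properties}\label{sec:upper}

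\subsection{One-stage algorithm: decreasing thresholds}

The operator $\mathcal T_{\lambda,s_0}$ of \cite{ZLLY} first sets to zero all entries of magnitude less than $\lambda$. It then sets to zero every group whose remaining squared norm is less than $s_0\lambda^2$. One iteration at threshold $\lambda$ is
\[
\mathcal U_\lambda(\beta)=\mathcal T_{\lambda,s_0}\Big(\beta+\frac1nX^\top(Y-X\beta)\Big).
\]
Fix $0<\delta<\kappa<1$. As in \cite{LLZY}, let
\[
A=\frac{8\delta^2}{(\kappa-\delta)^2},\qquad
C_\lambda=\sqrt{40}\,\frac{\kappa+(\sqrt3-1)\delta}{\kappa-\delta},
\]
\[
\lambda_{\rm in}=\frac{\|X^\top Y/n\|_\infty+\sqrt{10\sigma^2(\log p)/n}}{\sqrt2\,\kappa},\qquad
\lambda_\infty=C_\lambda\sigma\sqrt{\frac\Delta n}.
\]
The first stage is
\[
\hat\beta^0=0,\qquad \hat\beta^{t+1}=\mathcal U_{\lambda_t}(\hat\beta^t),\qquad
\lambda_t=\max\{\kappa^t\lambda_{\rm in},\lambda_\infty\}.
\]
It may be stopped at any time $T$ with $\lambda_T=\lambda_\infty$.

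\subsection{Two-stage algorithm: oracle properties}

The second stage is $\tilde\beta^0=\hat\beta^T$ and $\tilde\beta^{t+1}=\mathcal U_\mu(\tilde\beta^t)$, with the fixed threshold
\begin{equation}\label{eq:mu}
\mu=\max\left\{\frac{\kappa C_\lambda}{\delta},\ \sqrt{40+\frac{120\delta^2}{(1-\delta)^2}}\right\}\sigma\sqrt{\frac Ln}.
\end{equation}

\begin{proposition}[Convergence to the oracle estimator]\label{prop:conv}
Let $k_0=\lceil As\rceil$, and suppose that $X$ satisfies $\mathrm{DSRIP}\big(s+2k_0,\frac{s+4k_0}{s+2k_0}s_0,\delta\big)$. Suppose that $\beta^*\in\Theta(s,s_0)$ and that
\begin{equation}\label{eq:signal}
\min_{i\in S^*}|\beta_i^*|\ge B,\qquad
\min_{G_j\ \mathrm{active}}\|\beta^*_{G_j}\|\ge B\sqrt{s_0},\qquad
\text{where } B=\Big(2+\frac{\sqrt6\,\delta}{1-\delta}\Big)\mu .
\end{equation}
Then, with probability at least $1-60e^{-L/3}$,
\begin{equation}\label{eq:rate}
\|\tilde\beta^t-\tilde\beta^*\|\le\Big(\frac{4+\delta}5\Big)^t\|\tilde\beta^0-\tilde\beta^*\|\qquad\text{for all }t\ge0 .
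\end{equation}
\end{proposition}

\begin{theorem}[Exact support recovery]\label{thm:main}
Under the assumptions of Proposition \ref{prop:conv}, put
\[
t_0=\frac5{1-\delta}\log\Big(\frac{10C_\lambda}{\delta}\sqrt{(A+1)\,n\,ss_0\Delta}\Big).
\]
With probability at least $1-60e^{-L/3}$, for all $t\ge t_0$,
\begin{equation}\label{eq:exact}
\supp(\tilde\beta^t)=S^*\qquad\text{and}\qquad\|\tilde\beta^t-\tilde\beta^*\|\le\frac{\sigma}{10n}.
\end{equation}
In particular, the element-wise and group-wise Hamming losses vanish. For each $\epsilon\in(0,1)$, with probability at least $1-\epsilon-60e^{-L/3}$, for all $t\ge t_0$,
\begin{equation}\label{eq:sharp}
\|\tilde\beta^t-\beta^*\|\le\sqrt{\frac{3\sigma^2}{1-\delta}}\left(\sqrt{\frac{ss_0}n}+\sqrt{\frac{\log(1/\epsilon)}n}\right).
\end{equation}
\end{theorem}

The statement in \cite{LLZY} also assumes $ss_0\Delta=O(n)$. In that case $t_0=\frac5{1-\delta}(\log n+O(1))$ for fixed $\delta$ and $\kappa$, which is the iteration count $C_\delta\log n$ given there. Its failure probability is $O(e^{-L/3})$, as here.

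\begin{remark}[Rounding]\label{rem:round}
When $As$ is an integer, our design assumption is exactly the condition $\mathrm{DSRIP}\big((1+2A)s,\frac{1+4A}{1+2A}s_0,\delta\big)$ of \cite{LLZY}. The proof there selects $As$ groups, and so treats $As$ as an integer. Some rounding is necessary. If $s=1$ and $A<1/2$, the unrounded condition concerns only one group at a time. It then holds when all groups consist of the same $d$ orthogonal columns, and for this design the active group is not identifiable.
\end{remark}

\begin{remark}[Small values of $A$]
The first-stage analysis in \cite{LLZY} takes a union bound over sets of $As$ groups, with the entropy term $\log(em/s)$ for each group. When $A<1$, the correct term is the larger $\log(em/(As))$. Our proof covers this range too. This is the reason for the second case in \eqref{eq:working} and for the care taken with constants in Lemma \ref{lem:noise}.
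\end{remark}

\begin{remark}[Asymptotic normality]
By \eqref{eq:exact}, $\sqrt n\|\tilde\beta^t-\tilde\beta^*\|\to0$ in probability when $n,L\to\infty$ and $t\ge t_0$. Any central limit theorem for bounded linear functionals of $\sqrt n(\tilde\beta^*-\beta^*)$ therefore transfers to $\tilde\beta^t$. This is how Theorem 3 of \cite{LLZY} is deduced, and we have nothing to add to that step.
\end{remark}

\section{Minimax lower bounds of exact support recovery}\label{sec:lower}

In this section $\xi\sim N(0,I_n)$. For $\Theta\subseteq\mathbb R^p$, define the element-wise minimax Hamming risk
\[
R_{\rm el}(\Theta)=\inf_{\hat S}\sup_{\beta^*\in\Theta}\E\,|\hat S\,\triangle\,\supp(\beta^*)|,
\]
where $\hat S$ ranges over all selectors. Define $R_{\rm gr}(\Theta)$ in the same way for the set of active groups.

\subsection{Element-wise signal strength}

Let $\Theta_e(a)$ consist of the vectors in $\Theta(s,s_0)$ whose nonzero entries have magnitude at least $a>0$.

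\begin{theorem}[Necessity of the element-wise condition]\label{thm:el}
Let $2\le s\le m/2$ and $s_0\le d/2$, and suppose that $X$ satisfies $\mathrm{DSRIP}(s,s_0,\delta)$. If
\[
a^2\le\frac{\sigma^2}{10n}\left(\frac{\log(m-s)}{s_0(1+\delta)}+\log(sd-ss_0)\right),
\]
then $R_{\rm el}(\Theta_e(a))\ge(ss_0)^{4/5}/4$ or $R_{\rm gr}(\Theta_e(a))\ge s^{4/5}/4$.
\end{theorem}

\subsection{Group-wise signal strength}

Let $\Theta_g(b)$ consist of the vectors in $\Theta(s,s_0)$ whose nonzero groups have norm at least $b>0$.

\begin{theorem}[Necessity of the group-wise condition]\label{thm:gr}
Let $2\le s\le m/2$ and $2\le s_0\le d/2$, and suppose that $X$ satisfies $\mathrm{DSRIP}(s,s_0,\delta)$. If
\[
b^2\le\frac{\sigma^2}{10n}\left(\frac{\log(m-s)}{1+\delta}+\frac{s_0}2\log(sd-ss_0)\right),
\]
then $R_{\rm el}(\Theta_g(b))\ge(ss_0)^{4/5}/6$ or $R_{\rm gr}(\Theta_g(b))\ge s^{4/5}/4$.
\end{theorem}

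These statements contain Theorems 5 and 6 of \cite{LLZY}. The element-wise bounds there are $(ss_0)^{4/5}/10$ and $(ss_0)^{4/5}/100$, and the group-wise bound is $s^{7/10}/20$. Theorem 6 there has $s_0/20$ in place of $s_0/2$. It also assumes $25\le s\le0.061s_0^{-1/6}e^{0.1563s_0}$, which forces $s_0\ge2$.

\section{Conclusion and discussion}\label{sec:con}

Exact recovery by double sparse IHT rests on two comparisons: the noise is small relative to what the operator keeps, and what the operator discards is small relative to the signal. Together they bound the thresholding error by a fraction of the new error. Necessity comes from the difficulty of detecting one added element. The intermediate Theorems 1 and 4 of \cite{LLZY} are not needed, and we have not reproved them. The contraction argument uses only the two inequalities in \eqref{eq:T} and the rule for which entries are discarded, so it may apply to other structured thresholding operators.

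\appendix

\section{Proof of the oracle properties}\label{app:upper}

\subsection{Abbreviations and preliminaries}

Write $\theta=\tilde\beta^*$ and $\Phi=X^\top X/n-I$. Let $\Pi$ be the orthogonal projection onto the span of $X_{S^*}$, and set
\[
z=\frac1nX^\top(Y-X\theta)=\frac\sigma nX^\top(I-\Pi)\xi .
\]
This vector vanishes on $S^*$. The working constants are
\begin{equation}\label{eq:working}
(\bar\delta,k)=
\begin{cases}
(\delta,\ \lceil As\rceil)&\text{if }\delta\ge\kappa/35,\\
(7\delta,\ \lceil s/2\rceil)&\text{if }\delta<\kappa/35,
\end{cases}
\qquad x=\frac{\bar\delta}\kappa,\qquad K=ks_0,\qquad \alpha=\frac34(1-\delta).
\end{equation}
In both cases $\delta\le x<1$ and $k\ge8x^2s/(1-x)^2$; in the second case this holds because $x<1/5$. Therefore
\begin{equation}\label{eq:budget}
\sqrt{2ss_0}\le\frac{1-x}{2x}\sqrt K .
\end{equation}

Call a set $F\subseteq(S^*)^c$ \emph{admissible} if it has at most $2K$ entries and meets at most $k$ null groups. Call it \emph{narrow} if, in addition, it has at most $K$ entries and meets no active group. Lemma \ref{lem:design} shows that
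\begin{equation}\label{eq:D}
\|\Phi_{S^*\cup F',\,S^*\cup F}\|\le\bar\delta\qquad\text{for all admissible }F,F'.
\end{equation}
Lemma \ref{lem:noise} shows, by union bounds, that the following hold with probability at least $1-60e^{-L/3}$.
\begin{itemize}
\item[(E1)] With $w=\frac{1-x}2\sqrt K\lambda_\infty$, we have $\|z_F\|<w$ for narrow $F$ and $\|z_F\|\le\sqrt3\,w$ for admissible $F$.
\item[(E2)] In active groups, $|z_i|\le\alpha\mu$. For every subset $I$ of a null group, $\|z_I\|^2\le\alpha^2\mu^2\max\{s_0,|I|\}$.
\item[(E3)] For $i\in S^*$, $\alpha^2\theta_i^2\ge2\mu^2$. For active $G_j$, $\alpha^2\|\theta_{G_j}\|^2\ge2s_0\mu^2$.
\end{itemize}
We work on this event. The proof of Proposition \ref{prop:conv} is then deterministic.

\subsection{Proof of Proposition \ref{prop:conv}}

\paragraph{Preliminary}
Consider one step $\beta^+=\mathcal U_\lambda(\beta)=\mathcal T_{\lambda,s_0}(H)$. The vector being thresholded is
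\[
H=\theta+h+z,\qquad h=\Phi(\theta-\beta).
\]
Let $F=\supp(\beta^+)\setminus S^*$ be the false discoveries, and let $M=S^*\setminus\supp(\beta^+)$ be the missed coordinates. The error $\beta^+-\theta$ equals $h$ on $S^*\setminus M$, equals $H=h+z$ on $F$, and equals $-\theta=h-H$ on $M$. Thus
\begin{equation}\label{eq:identity}
\beta^+-\theta=h_{S^*\cup F}+r,\qquad r=z_F-H_M .
\end{equation}
Fix a group. Let $I$ be the set of its kept entries, and let $J$ be any set of its discarded entries. The definition of $\mathcal T_{\lambda,s_0}$ gives
\begin{equation}\label{eq:T}
\|H_I\|^2\ge\lambda^2\max\{s_0,|I|\}\ \text{ if }I\ne\emptyset,\qquad
\|H_J\|^2\le\lambda^2\big(|J|+s_0\mathbf 1\{I=\emptyset\}\big).
\end{equation}
Also, each kept entry has magnitude at least $\lambda$. Summing the second bound over the active groups gives $\|H_M\|^2\le2ss_0\lambda^2$.

\paragraph{Step 1 (Both stages stay sparse).}
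Call a pair $(\beta,\lambda)$ \emph{safe} if $\lambda\ge\lambda_\infty$, the set $\supp(\beta)\setminus S^*$ is admissible, and
\[
\bar\delta\,\|\beta-\theta\|\le\frac{1+x}2\sqrt K\lambda .
\]
We claim that if $(\beta,\lambda)$ is safe, then so is $(\beta^+,\lambda')$ for every $\lambda'\ge\max\{\kappa\lambda,\lambda_\infty\}$.

Put $u=\sqrt K\lambda$, so that $w\le\frac{1-x}2u$. By \eqref{eq:D}, $\|h_{S^*\cup F'}\|\le\frac{1+x}2u$ for every admissible $F'$.

Suppose that $F$ meets more than $k$ null groups. Take its entries in $k$ of them, and if there are more than $K$ such entries, retain any $K$. The resulting set $F'$ is narrow, and $\|H_{F'}\|\ge u$ by \eqref{eq:T} or by the entrywise bound. But (E1) gives
\[
\|H_{F'}\|\le\|h_{F'}\|+\|z_{F'}\|<\tfrac{1+x}2u+\tfrac{1-x}2u=u .
\]
So $F$ meets at most $k$ null groups. If $|F|>2K$, then any $2K$ of its entries form an admissible set $F'$, and
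\[
\sqrt2\,u\le\|H_{F'}\|\le\tfrac{1+x}2u+\sqrt3\,\tfrac{1-x}2u\le\tfrac{1+\sqrt3}2u ,
\]
which is false. Hence $F$ is admissible.

By (E1) and \eqref{eq:budget},
\[
\|r\|^2\le3w^2+2ss_0\lambda^2\le\Big(\frac{1-x}2u\Big)^2\Big(3+\frac1{x^2}\Big)\le\Big(\frac{1-x}2u\Big)^2\Big(1+\frac1x\Big)^2 .
\]
Now \eqref{eq:identity} gives
\[
\|\beta^+-\theta\|\le\frac{1+x}2u+\frac{(1-x)(1+x)}{2x}u=\frac{1+x}{2x}u .
\]
Multiplying by $\bar\delta=x\kappa$ proves the claim.

The initial pair $(0,\lambda_0)$ is safe. Indeed, the normal equations give
\[
(1-\delta)\|\theta\|\le\|X_{S^*}^\top Y/n\|\le\sqrt{2ss_0}\,\kappa\lambda_0 ,
\]
so \eqref{eq:budget} and $1-x\le1-\delta$ give $\bar\delta\|\theta\|\le\frac12\sqrt K\lambda_0$. By induction, $(\tilde\beta^0,\lambda_\infty)$ is safe. Since $\mu\ge\lambda_\infty$, the same induction continues, and $(\tilde\beta^t,\mu)$ is safe for every $t\ge0$.

\paragraph{Step 2 (Contraction).}
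Take $\beta=\tilde\beta^t$ and $\lambda=\mu$. Comparing (E2) with the lower bounds on kept entries, group by group, gives $\|z_F\|\le\alpha\|H_F\|$.

Next let $J=M\cap G_j$, where $G_j$ is active. If some entry of $G_j$ is kept, then \eqref{eq:T} and (E3) give $\|H_J\|^2\le\mu^2|J|\le\alpha^2\|\theta_J\|^2$. Otherwise $J=S^*\cap G_j$, and they give
\[
\|H_J\|^2\le2\mu^2\max\{|J|,s_0\}\le\alpha^2\|\theta_J\|^2 .
\]
Thus $\|H_M\|\le\alpha\|\theta_M\|$. But $H_F$ and $-\theta_M$ are disjoint parts of $\beta^+-\theta$. Hence
\begin{equation}\label{eq:key}
\|r\|^2=\|z_F\|^2+\|H_M\|^2\le\alpha^2\big(\|H_F\|^2+\|\theta_M\|^2\big)\le\alpha^2\|\beta^+-\theta\|^2 .
\end{equation}
By Step 1, \eqref{eq:D} applies to the supports of $\beta$ and $\beta^+$. Combining it with \eqref{eq:identity} and \eqref{eq:key}, we obtain
\[
\|\beta^+-\theta\|\le\frac{\bar\delta}{1-\alpha}\|\beta-\theta\|=\frac{4\bar\delta}{1+3\delta}\|\beta-\theta\| .
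\]
If $\bar\delta=\delta$, the factor is at most $(3+\delta)/4$, because $(3+\delta)(1+3\delta)-16\delta=3(1-\delta)^2$. Otherwise $\bar\delta<1/5$, and the factor is less than $4/5$. In both cases it is at most $(4+\delta)/5$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Since $(\tilde\beta^0,\lambda_\infty)$ is safe and $k\le(A+1)s$, we have $\|\tilde\beta^0-\theta\|\le\sqrt{(A+1)ss_0}\,\lambda_\infty/\delta$. Also $(4+\delta)/5\le e^{-(1-\delta)/5}$. So \eqref{eq:rate} gives
\[
\|\tilde\beta^t-\theta\|\le\frac\sigma{10n}<\mu\qquad\text{for }t\ge t_0 .
\]
Here $t\ge1$, so every nonzero entry of $\tilde\beta^t$ has magnitude at least $\mu$. By (E3), so does every entry of $\theta$ in $S^*$. The two vectors therefore have the same support, which proves \eqref{eq:exact}.

On $S^*$ we have $\theta-\beta^*=W\xi$, where
\begin{equation}\label{eq:ols}
W=\sigma(X_{S^*}^\top X_{S^*})^{-1}X_{S^*}^\top,\qquad\|W\|^2\le v_0:=\frac{\sigma^2}{n(1-\delta)} .
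\end{equation}
Apply Lemma \ref{lem:tail} with $y=2.56ss_0+3\log(1/\epsilon)$. With probability at least $1-\epsilon$,
\[
\|\theta-\beta^*\|\le\sqrt{v_0}\big(1.6\sqrt{ss_0}+\sqrt{3\log(1/\epsilon)}\big).
\]
Since $\sigma/(10n)\le0.1\sqrt{v_0ss_0}$ and $1.7<\sqrt3$, this proves \eqref{eq:sharp}. \qed

\section{Proof of the minimax lower bounds}\label{app:lower}

\begin{lemma}\label{lem:lower}
Let $u_0,u_1,\dots,u_N\in\mathbb R^p$ and $1\le r<N$. Suppose that $\|Xu_i\|^2\le\frac{\sigma^2}5\log(N-r)$ for $1\le i\le N$. For $S\subseteq\{1,\dots,N\}$, let $P_S$ be the law of $Y$ when $\beta^*=u_0+\sum_{i\in S}u_i$. Then every selector $\hat S$ satisfies
\[
R:=\max_{|S|\in\{r-1,r\}}\E_{P_S}|\hat S\,\triangle\,S|\ge\min\Big\{\frac r2,\ \frac{(N-r)^{4/5}}4\Big\}.
\]
\end{lemma}

\begin{proof}
Draw $(S,i)$ uniformly among the pairs with $|S|=r-1$ and $i\notin S$. Let $P$ and $Q$ be the laws of $(S,i,Y)$ when $Y\sim P_S$ and when $Y\sim P_{S\cup\{i\}}$, respectively.

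Under $P$, given $S$ and $Y$, the index $i$ is uniform outside $S$. Hence $P(i\in\hat S)\le R/(N-r)$. Under $Q$, given $S\cup\{i\}$ and $Y$, the index $i$ is uniform in $S\cup\{i\}$. Hence $Q(i\notin\hat S)\le R/r$. The Gaussian likelihood ratio satisfies
\[
\E_P(dQ/dP)^2=\E\,e^{\|Xu_i\|^2/\sigma^2}\le(N-r)^{1/5}.
\]
By the Cauchy--Schwarz inequality,
\[
1-\frac Rr\le Q(i\in\hat S)\le\big((N-r)^{1/5}P(i\in\hat S)\big)^{1/2}\le\big(R\,(N-r)^{-4/5}\big)^{1/2}.
\]
If $R<r/2$, the left side exceeds $1/2$, and so $R\ge(N-r)^{4/5}/4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:el}}

The assumption implies one of the following two inequalities. In each case take $u_0=0$; all vectors in Lemma \ref{lem:lower} then lie in $\Theta_e(a)$.

If $na^2\le\frac{\sigma^2}5\log(sd-ss_0)$, let the $u_i$ be $a$ times the $N=sd$ coordinate vectors of the first $s$ groups, and let $r=ss_0$. Since $N-r\ge r$, the lemma gives $R_{\rm el}\ge(ss_0)^{4/5}/4$.

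If $(1+\delta)ns_0a^2\le\frac{\sigma^2}5\log(m-s)$, let $u_j$ equal $a$ on the first $s_0$ entries of $G_j$ and zero elsewhere. Then $\|Xu_j\|^2\le(1+\delta)ns_0a^2$ by DSRIP. With $N=m$ and $r=s$, the lemma gives $R_{\rm gr}\ge s^{4/5}/4$. \qed

\subsection{Proof of Theorem \ref{thm:gr}}

If $(1+\delta)nb^2\le\frac{\sigma^2}5\log(m-s)$, use the second construction above with $a=b/\sqrt{s_0}$.

Otherwise $a=b\sqrt{2/s_0}$ satisfies $na^2\le\frac{\sigma^2}5\log(sd-ss_0)$. Let $u_0$ equal $a$ on the first $\lceil s_0/2\rceil$ entries of each of the first $s$ groups, and zero elsewhere. Let $u_1,\dots,u_N$ be $a$ times the remaining coordinate vectors of these groups, and take $r=s\lfloor s_0/2\rfloor$. All vectors in Lemma \ref{lem:lower} lie in $\Theta_g(b)$. Moreover $r\ge ss_0/3$ and $N-r=sd-ss_0\ge ss_0$. Hence $R_{\rm el}\ge(ss_0)^{4/5}/6$. \qed

\section{Auxiliary lemmas for the oracle properties}\label{app:aux}

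The block splitting in the first lemma is a standard device; see, for example, \cite{NT}. The Gaussian linearization in the second is the one used in \cite{HKZ}.

\begin{lemma}\label{lem:design}
Under the design assumption of Proposition \ref{prop:conv}, inequality \eqref{eq:D} holds.
\end{lemma}

\begin{proof}
If $\delta\ge\kappa/35$, then $S^*\cup F\cup F'$ meets at most $s+2k_0$ groups and has at most $(s+4k_0)s_0$ entries. DSRIP applies directly.

Otherwise, cut $S^*\cup F$ into blocks, each lying in one group and having at most $s_0$ entries. The set meets at most $s+k$ groups and has at most $(s+2k)s_0$ entries, so $(s+k)+(s+2k)\le7k$ blocks suffice. Arrange them into seven pieces of at most $k$ blocks, and do the same for $S^*\cup F'$. The union of two pieces has at most $2k\le s+1$ blocks, so DSRIP applies to it. The matrix in \eqref{eq:D} is thus a $7\times7$ array of matrices of norm at most $\delta$, and has norm at most $7\delta$.
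\end{proof}

\begin{lemma}\label{lem:tail}
If $W$ has at most $\ell$ rows and $\|W\|^2\le v$, then $\Prob(\|W\xi\|^2\ge vy)\le10^{\ell/2}e^{-0.45y}$ for all $y\ge0$.
\end{lemma}

\begin{proof}
Let $g$ be an independent standard Gaussian vector. Then
\[
\E\,e^{0.45\|W\xi\|^2/v}=\E\,e^{\sqrt{0.9/v}\,\langle W^\top g,\xi\rangle}\le\E\,e^{0.45\|g\|^2}\le10^{\ell/2}.
\]
Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:noise}
Under the assumptions of Proposition \ref{prop:conv}, properties \textup{(E1)--(E3)} hold together with probability at least $1-60e^{-L/3}$.
\end{lemma}

\begin{proof}
Write $x_0=\delta/\kappa\ge\delta$. The definitions of $C_\lambda$ and $\mu$ give
\begin{equation}\label{eq:const}
C_\lambda^2\ge\frac{40(1+x_0)}{(1-x_0)^2},\qquad
\mu^2\ge\frac{40}{x_0^2(1-x_0)^2}\cdot\frac{\sigma^2L}n .
\end{equation}
For a fixed set $I$, Lemma \ref{lem:tail} applies to $z_I$ with any $v\ge\sigma^2\|X_I\|^2/n^2$.

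\emph{Proof of \textup{(E1)}.}
By \eqref{eq:D}, we may take $v=(1+\bar\delta)\sigma^2/n$ for all admissible sets. Let $(\Gamma,\phi)=(145,1)$ in the first case of \eqref{eq:working}, and $(\Gamma,\phi)=(2,0.57)$ in the second. Then
\[
s\le\Gamma k,\qquad w^2\ge10\phi K\Delta v .
\]
In the first case these follow from $A\ge8/34^2$ and \eqref{eq:const}. In the second, use $C_\lambda^2\ge40(1+3x_0)$ and the fact that $(1-7x_0)^2(1+3x_0)/(1+7x_0)$ decreases on $[0,1/35]$ to a value above $0.57$.

A set of size at most $N$ has at most $q^j(1+1/q)^N\le(eq)^j$ subsets of size at most $j$, whenever $q\ge\max\{1,N/j\}$. Choosing first the null groups and then the entries, we find at most
\[
\Big(\frac{em\Gamma}s\Big)^k\Big(\frac{ed}{s_0}\Big)^K\ \text{ narrow sets},\qquad
\Big(\frac{em\Gamma}s\Big)^k\Big(\frac{ed}{s_0}\cdot\frac{\Gamma+1}2\Big)^{2K}\ \text{ admissible sets}.
\]
By Lemma \ref{lem:tail} and a union bound, the two parts of (E1) fail with probabilities at most $e^{Kc_1}$ and $e^{Kc_2}$, where
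\[
c_1=\frac{\log10}2+\frac{\log\Gamma}{s_0}-(4.5\phi-1)\Delta,\qquad
c_2=\log10+2\log\frac{\Gamma+1}2+\frac{\log\Gamma}{s_0}-(13.5\phi-2)\Delta .
\]
These have the following upper bounds.
\[
\begin{array}{c|c|c}
(\Gamma,\phi)&c_1&c_2\\ \hline
(145,1)&1.16+5/s_0-3.5\Delta&10.9+5/s_0-11.5\Delta\\
(2,0.57)&1.16+0.7/s_0-1.56\Delta&3.2+0.7/s_0-5.6\Delta
\end{array}
\]
Since $\Delta\ge1+1/s_0$ and $s_0\ge1$, each entry is at most $-\Delta/3$.

Next, $s_0\log(ed/s_0)\ge\log(ed)$, $s\le145k$ and $s_0\Delta\ge2$. Therefore
\[
L\le s_0\Delta+2\log s\le s_0\Delta+10+2(k-1)\le K\Delta+10 .
\]
So (E1) fails with probability at most $2e^{10/3}e^{-L/3}\le57e^{-L/3}$.

\emph{Proof of \textup{(E2)}.}
Consider the singletons in active groups ($\ell=1$) and the subsets of size $s_0$ of null groups ($\ell=s_0$). Each family has at most $e^{\ell L}$ members, and we may take $v=2\sigma^2/n$. By \eqref{eq:const}, $\alpha^2\mu^2\ge22.5\,\sigma^2L/n$. Hence, for each family, $\|z_I\|^2\le\alpha^2\mu^2\ell$ holds for all members except with probability
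\[
e^{\ell L}\,10^{\ell/2}e^{-5\ell L}\le e^{-2L}.
\]
A subset of a null group with fewer than $s_0$ entries lies in one with $s_0$ entries. For a larger subset, average the bound over its subsets of size $s_0$. This proves (E2), except with probability $2e^{-2L}$.

\emph{Proof of \textup{(E3)}.}
Since $x_0^2(1-x_0)\le4/27$, \eqref{eq:const} gives $\mu^2\ge270v_0L$, with $v_0$ as in \eqref{eq:ols}. Each coordinate of $\theta-\beta^*$ is subgaussian with variance proxy $v_0$. So $\|\theta-\beta^*\|_\infty\le\mu/10$, except with probability $2ss_0e^{-1.35L}\le e^{-L/3}$.

On this event, $|\theta_i|\ge(1-\mu/(10B))|\beta_i^*|$ for all $i\in S^*$. Both conditions in \eqref{eq:signal} therefore hold for $\theta$, with $B$ replaced by
\[
B-\frac\mu{10}=\Big(1.9+\frac{\sqrt6\,\delta}{1-\delta}\Big)\mu\ge\frac{4\sqrt2}3\Big(1+\frac\delta{1-\delta}\Big)\mu=\frac{\sqrt2\,\mu}\alpha .
\]
This is (E3). The three failure probabilities sum to at most $60e^{-L/3}$.
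\end{proof}

\end{document}
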